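# A short proof of Arnaud's theorem on the shape of Aubry–Mather sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaud proved that an irrational Mather measure of a $C^1$ symplectic twist map has zero Lyapunov exponents if and only if its support is $C^1$-regular almost everywhere. We give a short proof that uses neither Green bundles nor the uniform subadditive ergodic theorem. The two edges of the paratingent cone are invariant line fields. If they differ, the twist condition gives them different exponents. If they coincide, their logarithmic multiplier is a bounded limit of coboundaries, so their exponent is zero. The proof also shows that, when the exponents are nonzero, the support has no one-sided tangent at almost every point. Arnaud's companion results, on uniform hyperbolicity and on sets near KAM curves, get equally short proofs.

## 1. Introduction

### The theorem

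Let $f$ be a $C^1$ diffeomorphism of $\mathbb A=(\mathbb R/\mathbb Z)\times\mathbb R$ isotopic to the identity. Fix a lift $F:\mathbb R^2\to\mathbb R^2$; it commutes with the translation by $(1,0)$. We identify functions on $\mathbb A$ with periodic functions on $\mathbb R^2$, and write $\pi$ for the first coordinate of a point or vector of $\mathbb R^2$. Throughout, we assume
$$
Df=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad ad-bc=1,\qquad b>0 .
$$
This covers all the exact symplectic $C^1$ twist maps of [1]. For a negative twist, replace $f$ by $f^{-1}$, which does not affect the statements of Theorems 1–4.

A nonempty compact set $M=f(M)$, with preimage $\widetilde M\subset\mathbb R^2$, is *ordered* if
$$
\pi z<\pi z'\iff \pi Fz<\pi Fz'\qquad (z,z'\in\widetilde M).
$$
The same then holds with $\le$ in place of $<$, and with any $F^n$, $n\in\mathbb Z$, in place of $F$.

An *Aubry–Mather set* is an ordered set that is minimal for inclusion, so each of its orbits is dense in it. By Poincaré's classical theory [10], it has a rotation number
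$$
\rho=\lim_{n\to\infty}\tfrac1n\,\pi F^nz\qquad\text{for all }z\in\widetilde M ,
$$
and a unique invariant probability $\mu$, its *Mather measure*. This measure is ergodic and has support $M$. We call $M$ *irrational* if $\rho\notin\mathbb Q$. Then $M$ has no periodic point and hence, by minimality, no isolated point.

The *Lyapunov exponents* of $\mu$ are the numbers $\pm\lambda$, $\lambda\ge0$, given by Oseledets' theorem: for $\mu$-almost every $x$ and every $v\neq0$,
$$
\lim_{n\to+\infty}\tfrac1n\log\|Df^n(x)v\|\in\{-\lambda,\lambda\}.
$$
If $\lambda>0$, then at almost every $x$ the vectors contracted exponentially by forward iteration form a line $E^s(x)$. Those contracted exponentially by backward iteration form a different line $E^u(x)$.

The *paratingent cone* $P_M(x)$ is the set of limits of $(z_n'-z_n)/t_n$, where $z_n,z'_n\in\widetilde M$ tend to a lift of $x$ and $t_n\to0^+$. The set $M$ is *$C^1$-regular* at $x$ if $P_M(x)$ is contained in a line.

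**Theorem 1** (Arnaud [1, Theorem 1 and Proposition 2]). *Let $M$ be an irrational Aubry–Mather set, and let $R$ be the set of points where it is $C^1$-regular. Then*
$$
\lambda=0\iff\mu(R)=1,\qquad\qquad \lambda>0\iff\mu(R)=0 .
$$

### Previous proofs

The proof in [1] has two independent halves.

*Zero exponents imply regularity.* One constructs the two Green bundles as monotone limits of iterated verticals and shows that they enclose the paratingent cone. One then shows that their transversality forces $\lambda>0$, using Egorov's theorem and a count of return times. This last step can be shortened by Arnaud's later formula [2],
$$
\lambda=\frac12\int\log\frac{a+bg_+}{a+bg_-}\,d\mu ,
$$
where $g_\pm$ are the slopes of the Green bundles. The expositions [3, 4] and the higher-dimensional work [5, 12] also use Green bundles.

*Regularity implies zero exponents.* One extends the projected dynamics to a bi-Lipschitz circle homeomorphism $h$, affine on the gaps, and proves that its iterates are strictly differentiable at almost every regular point. One applies Kingman's theorem, and a semicontinuous version of Furman's uniform subadditive theorem [8], to the lower derivatives of $h^n$. Jensen's inequality for Lebesgue measure then gives a sign for the tangential exponent. Finally, the argument is repeated for $h^{-1}$.

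This proof, with the shortcut from [2], is the simplest earlier one that I know.

### What is new

The contribution is a simpler proof of both halves, with no added hypothesis.

* In the first half, the edges of the paratingent cone replace the Green bundles. The comparison of multipliers is the one behind the formula of [2], but the Green bundles no longer have to be constructed or compared with the cone.
* The second half is replaced by one use of dominated convergence in the identity $\int\log(\ell\circ f/\ell)\,d\mu=0$. Here $\ell(x)$ is the horizontal distance from $x$ to a close return of its orbit.

Beyond the facts needed to state Theorem 1, the only dynamical result used is Birkhoff's ergodic theorem. The whole proof is in Section 2. Section 3 draws from it a stronger conclusion, which I have not found in the literature. Section 4 reproves the remaining main results of [1].

Several ingredients are known. Lemma 1 is Birkhoff's Lipschitz estimate [7]. The invariance of paratingent cones is used in [1], and the monotone transport of limiting slopes, with identity (2) below, appears for standard-like maps in Wang [11, Theorem 2]. Comparing an orbit with its translates is standard in Aubry–Mather theory [6] and in circle dynamics [9]. The second half of the theorem is an analogue of the classical vanishing of the exponent of a $C^1$ circle diffeomorphism with irrational rotation number [9].

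## 2. Proof of Theorem 1

A *chord* is a pair $I=(z,z')$ of distinct points of $\widetilde M$ with $\pi z\le\pi z'$. Its *width* is $|I|=\pi z'-\pi z$, and its *slope* is that of $z'-z$. Since $M$ is ordered, $FI=(Fz,Fz')$ and $F^{-1}I$ are again chords. The first lemma holds for every ordered set.

**Lemma 1.** *There is $C\ge1$ such that every chord $I$ has positive width, has slope in $[-C,C]$, and satisfies $C^{-1}\le |FI|/|I|\le C$.*

*Proof.* Take a bounded horizontal strip containing $\widetilde M$. By periodicity, on this strip $a$ and $b$ are bounded and $b$ is bounded below by a positive constant. Write $z'-z=(\xi,\eta)$, with $\xi\ge0$. The mean value theorem gives a point $w$ of the strip with
$$
0\le |FI|=a(w)\,\xi+b(w)\,\eta .
$$
So $\eta\ge-L\xi$ for a constant $L$. The upper right entry of $D(F^{-1})$ is $-b\circ F^{-1}<0$, so the same argument for $F^{-1}$ gives $\eta\le L\xi$, after enlarging $L$. Thus $\xi>0$ and $|\eta|\le L\xi$.

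Substituting this bound back gives $|F^{\pm1}I|\le C|I|$ for every chord $I$, with a constant $C\ge L$. This proves both bounds on the ratio. ∎

Say that a sequence of chords *shrinks to* $x\in M$ if both endpoints tend to the same lift of $x$. Let $S(x)$ be the set of limits of slopes of chords shrinking to $x$. It lies in $[-C,C]$, and it is nonempty because $x$ is not isolated. By Lemma 1,
$$
P_M(x)=\bigcup_{s\in S(x)}\mathbb R\,(1,s).
$$
The set $\{(x,s):s\in S(x)\}$ is closed, by a diagonal argument. Hence
$$
s_+(x)=\max S(x),\qquad s_-(x)=\min S(x)
$$
are respectively upper and lower semicontinuous, and $R=\{s_-=s_+\}$. Put
$$
e_\pm=(1,s_\pm),\qquad \alpha_\pm=a+b\,s_\pm .
$$

**Lemma 2.** *For every $x\in M$ we have $Df(x)\,e_\pm(x)=\alpha_\pm(x)\,e_\pm(fx)$ and $C^{-1}\le\alpha_\pm(x)\le C$.*

*Proof.* Let chords $I_n=(z_n,z'_n)$ shrink to $x$, with slopes tending to $s$. Since $F$ is $C^1$,
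$$
\frac{Fz_n'-Fz_n}{|I_n|}\longrightarrow Df(x)(1,s)=(a+bs,\ c+ds),
$$
with $a,b,c,d$ evaluated at $x$. In particular,
$$
\frac{|FI_n|}{|I_n|}\longrightarrow a+bs. \tag{1}
$$
So $a+bs\in[C^{-1},C]$ by Lemma 1, and the slopes of $FI_n$ tend to $\Phi_x(s)=(c+ds)/(a+bs)$.

Thus $\Phi_x$ maps $S(x)$ into $S(fx)$. It is onto: pull back a sequence of chords shrinking to $fx$ and pass to a subsequence whose slopes converge. It is increasing, because $ad-bc=1$ gives
$$
\Phi_x(t)-\Phi_x(s)=\frac{t-s}{(a+bs)(a+bt)}\qquad(s,t\in S(x)). \tag{2}
$$
Hence $\Phi_x(s_\pm(x))=s_\pm(fx)$, which is the claim. ∎

Next we attach a short chord to each point, in a way that commutes with the dynamics. Since $\rho$ is irrational, there are integers $q_k\ge1$ and $p_k$ with
$$
0<q_k\rho-p_k<2^{-k}.
$$
The map $G_k(z)=F^{q_k}(z)-(p_k,0)$ preserves $\widetilde M$ and its order, and commutes with $F$. For $x\in M$ with lift $z$, put
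$$
I_k(z)=(z,G_kz),\qquad \ell_k(x)=\pi G_kz-\pi z .
$$
The function $\ell_k$ is well defined and continuous on $M$.

**Lemma 3.** *Each $\ell_k$ is strictly positive, so $I_k(z)$ is a chord, and*
$$
\frac{\ell_k(fx)}{\ell_k(x)}=\frac{|FI_k(z)|}{|I_k(z)|}. \tag{3}
$$
*For $\mu$-almost every $x$, the chords $I_k(z)$ shrink to $x$ as $k\to\infty$.*

*Proof.* If $\pi G_kz\le\pi z$, order preservation gives $\pi G_k^nz\le\pi z$ for all $n\ge1$. This contradicts $\frac1n\pi G_k^nz\to q_k\rho-p_k>0$. So $\ell_k>0$. Identity (3) holds because $FI_k(z)=I_k(Fz)$.

The Birkhoff averages of the continuous function $u=\pi F-\pi$ on $M$ tend to $\rho$, so $\int u\,d\mu=\rho$. Since $\ell_k=\sum_{j=0}^{q_k-1}u\circ f^j-p_k$, we get
$$
\int\ell_k\,d\mu=q_k\rho-p_k<2^{-k}.
$$
Thus $\sum_k\ell_k$ is integrable, and $\ell_k\to0$ almost everywhere. As slopes are bounded, the chords $I_k(z)$ shrink to $x$ whenever $\ell_k(x)\to0$. ∎

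**Proof of Theorem 1.** Put $\chi_\pm=\int\log\alpha_\pm\,d\mu$. By Lemma 2,
$$
Df^n(x)\,e_\pm(x)=\Big(\prod_{j=0}^{n-1}\alpha_\pm(f^jx)\Big)\,e_\pm(f^nx), \tag{4}
$$
and $1\le\|e_\pm\|\le\sqrt{1+C^2}$. Birkhoff's theorem gives $\frac1n\log\|Df^n(x)e_\pm(x)\|\to\chi_\pm$ almost everywhere. Therefore
$$
\chi_-,\ \chi_+\in\{-\lambda,\lambda\}.
$$
The Borel set $R$ is invariant by Lemma 2, so $\mu(R)$ is $0$ or $1$.

*Suppose $\mu(R)=0$.* By the twist condition,
$$
\alpha_+-\alpha_-=b\,(s_+-s_-)>0\quad\text{almost everywhere}.
$$
So $\chi_+>\chi_-$, and hence $\lambda>0$.

*Suppose $\mu(R)=1$.* For almost every $x$, the chords $I_k(z)$ shrink to $x$ and $S(x)=\{s_+(x)\}$. Their slopes therefore tend to $s_+(x)$. By (1) and (3),
$$
\frac{\ell_k\circ f}{\ell_k}\longrightarrow\alpha_+\quad\text{almost everywhere}.
$$
These ratios lie in $[C^{-1},C]$ by Lemma 1. Each $\log\ell_k$ is continuous on $M$, hence integrable. Dominated convergence and the invariance of $\mu$ give
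$$
\chi_+=\lim_{k\to\infty}\int\big(\log\ell_k\circ f-\log\ell_k\big)\,d\mu=0 .
$$
Hence $\lambda=0$.

The two cases are exhaustive, so both equivalences follow. ∎

## 3. A stronger conclusion

In both cases the proof gives $\chi_\pm=\pm\lambda$, that is,
$$
\lambda=\int\log(a+bs_+)\,d\mu=-\int\log(a+bs_-)\,d\mu .
$$
Suppose $\lambda>0$. By (4) and Birkhoff's theorem for $f$ and $f^{-1}$, the vector $e_-$ is contracted exponentially in the future, and $e_+$ in the past. So
$$
E^s=\mathbb R e_-,\qquad E^u=\mathbb R e_+\qquad\mu\text{-almost everywhere}. \tag{5}
$$

The definition of $P_M(x)$ lets both ends of a chord move, so a set can have a tangent line at $x$ without being $C^1$-regular there. Our chords $I_k(z)$ have one end fixed, and this gives more.

**Theorem 2.** *Let $M$ be an irrational Aubry–Mather set with $\lambda>0$. For $\mu$-almost every $x$, with lift $z$, the following holds. As $z'\in\widetilde M$ tends to $z$ from the right, the slope of $z'-z$ has lower limit $s_-(x)$ and upper limit $s_+(x)>s_-(x)$. The same is true from the left. In particular, $M$ has neither a right nor a left tangent at $x$.*

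*Proof.* By Lemmas 1 and 3, the set $M_0=\{x:\ell_k(x)\to0\}$ is invariant and has full measure. For $x\in M_0$, let $S'(x)\subset S(x)$ be the set of accumulation points of the slopes of $I_k(z)$. Its minimum $s'_-(x)$ and maximum $s'_+(x)$ are lower and upper limits of continuous functions, so they are Borel.

Since $FI_k(z)=I_k(Fz)$, the proof of Lemma 2 gives $\Phi_x(S'(x))=S'(fx)$. So Lemma 2 holds on $M_0$ with $s'_\pm$ in place of $s_\pm$. The proof of Theorem 1 now applies to $s'_\pm$, because its second case used only the convergence of the slopes of $I_k(z)$.

As $\lambda>0$, it follows that $s'_-<s'_+$ almost everywhere. As in (5), these are the slopes of $E^s$ and $E^u$, so $s'_\pm=s_\pm$ almost everywhere. The set of limiting slopes from the right contains $S'(x)$ and is contained in $S(x)$. This proves the claim on the right.

On the left, use the chords $(G_k^{-1}z,z)$. This family also commutes with $F$, and its widths $\ell_k\circ f^{-q_k}$ have the same integrals as $\ell_k$. ∎

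Thus a one-sided tangent on a set of positive $\mu$-measure already forces $\lambda=0$, and with it $C^1$-regularity almost everywhere.

## 4. The companion results

The set $M$ is *uniformly hyperbolic* if it carries an invariant splitting into lines $E^s\oplus E^u$ such that $\|Df^n|_{E^s}\|$ and $\|Df^{-n}|_{E^u}\|$ decay exponentially, uniformly on $M$. Such a splitting is automatically continuous [10]. Uniform hyperbolicity is strictly stronger than $\lambda>0$, by examples of Wang [11, Theorem 7].

**Theorem 3** (Arnaud [1, Propositions 4 and 5]). *An irrational Aubry–Mather set $M$ is uniformly hyperbolic if and only if $R=\emptyset$. Otherwise $R$ is a dense $G_\delta$ subset of $M$.*

*Proof.* The function $\Delta=s_+-s_-\ge0$ is upper semicontinuous, so $R=\{\Delta=0\}$ is a $G_\delta$. Being invariant, $R$ is empty or dense.

Suppose $M$ is uniformly hyperbolic. Then $\lambda>0$. By (5), $P_M(x)$ contains both $E^s(x)$ and $E^u(x)$ for almost every $x$, hence for a dense set of $x\in M$. The splitting is continuous and $\{(x,v):v\in P_M(x)\}$ is closed, so this holds at every $x$. Thus $R=\emptyset$.

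Conversely, suppose $\Delta>0$ everywhere. The closed sets $\{\Delta\ge1/m\}$ cover $M$, so by Baire's theorem one of them contains a nonempty open subset $U$ of $M$. By minimality and compactness, finitely many iterates of $U$ cover $M$. Identity (2) gives
$$
\Delta=\alpha_+\,\alpha_-\cdot(\Delta\circ f), \tag{6}
$$
so $\Delta\circ f^{\pm1}\ge C^{-2}\Delta$. Hence $\Delta\ge\delta$ on $M$ for some $\delta>0$. It follows that
$$
\alpha_+/\alpha_-=1+b\Delta/\alpha_-\ge\kappa^2
$$
for a constant $\kappa>1$.

Let $A_n^\pm$ be the products in (4), and put $K=\sqrt{2C/\delta}$. The last inequality and (6) give
$$
\frac{A_n^+}{A_n^-}\ge\kappa^{2n},\qquad K^{-2}\le A_n^+A_n^-=\frac{\Delta}{\Delta\circ f^n}\le K^2 .
$$
Therefore $A_n^+\ge K^{-1}\kappa^n$ and $A_n^-\le K\kappa^{-n}$ on all of $M$. By (4), the splitting $\mathbb Re_-\oplus\mathbb Re_+$ is uniformly hyperbolic. ∎

**Theorem 4** (Arnaud [1, Theorem 6]). *Let $\Gamma$ be an invariant $C^1$ curve that is a graph over the circle, with $f|_\Gamma$ $C^1$-conjugate to a rotation. Let $W$ be a neighbourhood of the unit tangent bundle of $\Gamma$ in that of $\mathbb A$. Then $\Gamma$ has a neighbourhood $V$ such that every unit paratingent vector of every Aubry–Mather set contained in $V$ lies in $W$.*

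*Proof.* Let $Q$ be the set of tangent vectors $(x,v)$ such that the numbers $\pi\big(Df^n(x)v\big)$, $n\in\mathbb Z$, are either all nonnegative or all nonpositive. This set is closed. It contains every paratingent vector of every ordered set, since iterates of chords are chords.

If the theorem failed, there would be unit vectors in $Q\setminus W$ whose base points approach $\Gamma$. A subsequence would converge to a unit vector of $Q$ based on $\Gamma$ and not tangent to it. We show that no such vector exists.

The conjugacy gives a continuous nonvanishing tangent field $X$ along $\Gamma$ with $Df\,X=X\circ f$. The invariant graph $\Gamma$ is ordered, so $X$ is nowhere vertical by Lemma 1. We may therefore assume $\xi=\pi X>0$. Put $Y=(0,1/\xi)$, so that $\det(X,Y)=1$. Since $\det Df=1$,
$$
Df\,Y=Y\circ f+\beta\,(X\circ f)
$$
for some function $\beta$. Taking first coordinates gives $\beta=b/\big(\xi\cdot(\xi\circ f)\big)$, which has a positive lower bound on $\Gamma$.

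Let $x\in\Gamma$ and $v=t_0X(x)+rY(x)$. Then
$$
Df^n(x)v=t_nX(f^nx)+rY(f^nx),\qquad t_{n+1}-t_n=r\,\beta(f^nx)\qquad(n\in\mathbb Z).
$$
If $r\ne0$, the sequence $(t_n)_{n\in\mathbb Z}$ takes both positive and negative values. So does $\pi\big(Df^n(x)v\big)=t_n\,\xi(f^nx)$, and $(x,v)\notin Q$. ∎
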